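\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rema}[prop]{Remark}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dm}{\,\mathrm{d}\mu}

\title[The Hawking mass of stable CMC spheres]{A Penrose inequality for the Hawking mass of stable constant mean curvature spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of D.~Christodoulou and S.-T.~Yau, a stable constant mean curvature sphere in a three-manifold with nonnegative scalar curvature has nonnegative Hawking mass. We show that this quantity controls the mass that the sphere encloses. First, it satisfies a Penrose inequality with a universal constant, and the constant tends to the optimal value $1$ as the area of the sphere becomes large compared to that of the horizon. Second, whenever the Hawking mass is small compared to the area radius, it is comparable to the Bartnik mass. No further curvature bound, roundness, or asymptotic condition is assumed. As a consequence, a manifold that is exhausted by large stable constant mean curvature spheres of bounded Hawking mass is a local limit of asymptotically flat manifolds and satisfies the sharp Riemannian Penrose inequality.
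\end{abstract}
\maketitle

\section{Introduction}
Let $(M,g)$ be a Riemannian three-manifold with scalar curvature $R\geq0$. The conventions and standard results used in this paper are collected in Appendix \ref{af appendix} and Appendix \ref{sphere appendix}.

The area radius $\lambda(\Sigma)>0$ and the Hawking mass $m_H(\Sigma)$ of a two-sided sphere $\Sigma\subset M$ with mean curvature $H$ are given by
$$
4\,\pi\,\lambda(\Sigma)^2=|\Sigma|\qquad\text{and}\qquad m_H(\Sigma)=\frac{\lambda(\Sigma)}{2}\,\bigg(1-\frac1{16\,\pi}\int_\Sigma H^2\dm\bigg).
$$
We call $\Sigma$ a stable constant mean curvature sphere if $H$ is constant and
\begin{align}\label{stability}
\int_\Sigma(|h|^2+\operatorname{Ric}(\nu,\nu))\,f^2\dm\leq\int_\Sigma|\nabla f|^2\dm\qquad\text{whenever}\qquad\int_\Sigma f\dm=0.
\end{align}
Here, $\nu$ is a unit normal and $h$ the second fundamental form.

On general surfaces, the Hawking mass is a poor measure of the gravitational field. For example, it is negative on every sphere in $\mathbb R^3$ that is not round. D.~Christodoulou and S.-T.~Yau proposed to evaluate it on stable constant mean curvature spheres only.

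\begin{thm}[\cite{CY}]\label{CY thm}
If $R\geq0$ along a stable constant mean curvature sphere $\Sigma$, then $m_H(\Sigma)\geq0$.
\end{thm}

This result motivates the study of the canonical foliation of an asymptotically flat manifold; see G.~Huisken and S.-T.~Yau \cite{HY} and M.~Eichmair and T.~Koerber \cite{EK}. As explained in the introduction of \cite{EK}, one expects such a sphere to reflect how strong the gravitational field inside of it is. For the leaves of the canonical foliation, this follows from the decay of the metric, since their Hawking masses converge to the mass of $(M,g)$. The proof of Theorem \ref{CY thm}, however, does not involve the region enclosed by $\Sigma$. It leaves open whether a stable constant mean curvature sphere of tiny Hawking mass can enclose a much heavier black hole. The goal of this paper is to show that it cannot.

\subsection*{Outline of related results}
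R.~Bartnik \cite[p.~235]{BartnikICM} raised the question of rigidity in Theorem \ref{CY thm}. J.~Sun \cite{Sun} reduced it to a uniqueness problem for a mean field equation and solved this problem near the trivial solution. Y.~Shi, J.~Sun, G.~Tian, and D.~Wei \cite{SSTW} solved it for even functions. The general case is the main result of the recent preprint \cite{MF}; see also the work of C.~Gui and A.~Moradifam \cite{GM}.

\begin{thm}[\cite{MF}]\label{MF thm}
Every smooth solution of $\Delta u=6\,(1-e^u)$ on the round unit two-sphere vanishes identically.
\end{thm}

It follows that a stable constant mean curvature sphere with $m_H(\Sigma)=0$ is intrinsically round. This gives no estimate when $m_H(\Sigma)>0$.

The Riemannian Penrose inequality of G.~Huisken and T.~Ilmanen \cite{HI} and H.~Bray \cite{Bray} has been localized by P.~Miao \cite{Miao2} and by S.~Lu and P.~Miao \cite{LuMiao}. They consider boundaries that are round or that admit suitable isometric embeddings into Schwarzschild space. For constant mean curvature boundaries, estimates for the enclosed horizon or for the Bartnik mass have been obtained by C.-Y.~Lin and C.~Sormani \cite{LinSormani}, P.~Miao and N.~Xie \cite{MiaoXie}, A.~Cabrera Pacheco, C.~Cederbaum, S.~McCormick, and P.~Miao \cite{CCMM}, P.~Miao, Y.~Wang, and N.~Xie \cite{MWX}, and A.~Chau and A.~Martens \cite{ChauMartens}. The error terms in these estimates depend on pointwise bounds along a path from the induced metric to a round one. The stability inequality \eqref{stability} supplies no such bounds. Under a spectral assumption alone, A.~Chau and L.~Han \cite{ChauHan} bound the Bartnik mass by $\lambda(\Sigma)/2$. This bound does not improve when the Hawking mass is small.

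\subsection*{Outline of the results}
We call a compact, connected, orientable Riemannian three-manifold $(\Omega,g)$ a \emph{stable domain} if $R\geq0$ and $\partial\Omega=\Sigma\sqcup S$ where
\begin{itemize}
\item[$\circ$] $\Sigma$ is a stable constant mean curvature sphere with $H\geq0$ with respect to the outward normal,
\item[$\circ$] $S$ is a minimal surface, which may be empty or disconnected.
\end{itemize}
Let $A(\Omega,g)$ be the infimum of the areas of the surfaces in $\Omega$ that enclose $S$. We say that $S$ is outer-minimizing if $A(\Omega,g)=|S|$. The main result is the following quasi-local Penrose inequality.

\begin{thm}\label{penrose thm}
There is a constant $c>0$ such that
\begin{align}\label{penrose}
m_H(\Sigma)\geq c\,\sqrt{\frac{|S|}{16\,\pi}}
\end{align}
for every stable domain in which $S$ is outer-minimizing. Moreover, given $\varepsilon\in(0,1)$, there is $\delta>0$ such that \eqref{penrose} holds with $c=1-\varepsilon$ for every such domain with $|S|\leq\delta\,|\Sigma|$.
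\end{thm}

The spheres of symmetry in Schwarzschild space show that the limiting constant $1$ is optimal. Theorem \ref{penrose thm} follows from a more general statement: after a small conformal change, a stable domain with small Hawking mass is part of an isolated system with almost that mass.

\begin{thm}\label{sharp thm}
Given $\varepsilon\in(0,1)$, there is $\delta>0$ with the following property. Let $(\Omega,g)$ be a stable domain with $m_H(\Sigma)\leq\delta\,\lambda(\Sigma)$. There is a harmonic function $\phi$ on $\Omega$ with $|\phi-1|\leq\varepsilon$ and $\partial_\nu\phi=0$ on $S$ such that $(\Omega,\phi^4\,g)$ is contained in an asymptotically flat manifold with corners $(\tilde M,\tilde g)$ that has nonnegative scalar curvature, boundary $S$,
$$
m(\tilde M,\tilde g)\leq(1+\varepsilon)\,m_H(\Sigma),\qquad\text{and}\qquad A(\tilde M,\tilde g)\geq(1-\varepsilon)\,A(\Omega,g).
$$
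\end{thm}

C.~Nerz \cite{Nerz} has characterized asymptotic flatness by the existence of suitable constant mean curvature foliations, assuming pointwise decay of the curvature. The following statement in this direction requires no decay at all.

\begin{coro}\label{exhaustion coro}
Let $(M,g)$ be exhausted by stable domains $\Omega_1\subset\Omega_2\subset\dots$ with $\partial\Omega_k=\Sigma_k\sqcup\partial M$. Suppose that $|\Sigma_k|\to\infty$ and $m_H(\Sigma_k)\to m_\infty<\infty$. Then $(M,g)$ is the limit, smoothly on compact sets, of smooth asymptotically flat manifolds $(M_k,g_k)$ with nonnegative scalar curvature and $\limsup_{k\to\infty} m(M_k,g_k)\leq m_\infty$. If $\partial M$ is outer-minimizing, then
$$
m_\infty\geq\sqrt{\frac{|\partial M|}{16\,\pi}}.
$$
\end{coro}

Next, we compare the Hawking mass with the Bartnik mass \cite{Bartnik1}, in the version of \cite{Bray}. An extension of $\Sigma$ is a smooth asymptotically flat metric with $R\geq0$ on the complement of an open ball in $\mathbb R^3$ whose boundary is outer-minimizing and has the same induced metric and mean curvature as $\Sigma$. The Bartnik mass $m_B(\Sigma)$ is the infimum of the masses of all extensions.

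\begin{thm}\label{bartnik thm}
There are constants $\delta>0$ and $C>1$ with the following property. Let $\Sigma$ be a stable constant mean curvature sphere with $H>0$ along which $R\geq0$. If $m_H(\Sigma)\leq\delta\,\lambda(\Sigma)$, then
$$
m_H(\Sigma)\leq m_B(\Sigma)\leq C\,m_H(\Sigma).
$$
\end{thm}

The first inequality is due to G.~Huisken and T.~Ilmanen \cite{HI}. The second one shows that the Hawking mass is monotone up to a universal factor.

\begin{coro}\label{monotone coro}
There is $C>1$ with the following property. Let $g$ be a metric with $R\geq0$ on $S^2\times[0,1]$. Suppose that $\Sigma=S^2\times\{1\}$ is a stable constant mean curvature sphere with $H\geq0$ with respect to the outward normal and that $S=S^2\times\{0\}$ is outer-minimizing. Then $m_H(S)\leq C\,m_H(\Sigma)$.
\end{coro}

One ingredient is an explicit bound for the Bartnik mass that involves only integral quantities. Let $\bar\gamma$ be the round metric on $S^2$ and $\av{f}$ the mean value of $f$ with respect to $\bar\gamma$. We call $w\in C^\infty(S^2)$ normalized if $\av{e^{2\,w}}=1$. Given a metric $\gamma$ on $S^2$ with Gauss curvature $K$, let $\Lambda(\gamma)$ be the least eigenvalue of $-\Delta_\gamma+K$. For normalized $w,\,w_0,\,w_1$, we put
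$$
\Lambda(w)=\Lambda(e^{2\,w}\,\bar\gamma)\qquad\text{and}\qquad J(w_0,w_1)=2\,\av{(e^{2\,w_1}-e^{2\,w_0})\,(w_1-w_0)}.
$$
Note that $J\geq0$ and, by the Gauss-Bonnet theorem, $\Lambda(w)\leq1$.

\begin{thm}\label{extension thm}
Let $\Sigma$ be a sphere with metric $\lambda^2\,e^{2\,w}\,\bar\gamma$, where $w$ is normalized, and with constant mean curvature $H\in(0,2/\lambda]$. If $\Lambda(w)>0$, then $\Sigma$ has a scalar flat extension that is foliated by mean convex spheres and whose mass is at most
$$
m_H(\Sigma)+\lambda\,\Big(\tfrac12\,(1-\Lambda(w))+10\,J(w,0)\Big).
$$
\end{thm}

\begin{rema}\text{ }
\begin{enumerate}[(i)]
\item We do not know whether \eqref{penrose} holds with $c=1$ for all stable domains with outer-minimizing $S$. Except in Theorem \ref{extension thm}, the constants come from a compactness argument and are not effective.
\item The preprint \cite{MF} enters only through Theorem \ref{MF thm}, which is applied once, at the end of the proof of Lemma \ref{compactness}. Theorem \ref{extension thm} does not depend on it.
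\item The proof of Theorem \ref{penrose thm} uses the Riemannian Penrose inequality and does not give a new proof of it.
\end{enumerate}
\end{rema}

\subsection*{Outline of the arguments}
Suppose that $\lambda(\Sigma)=1$ and that $m=m_H(\Sigma)$ is small. In Section \ref{intrinsic section}, we show that the metric $e^{2\,w}\,\bar\gamma$ of $\Sigma$ satisfies
\begin{align}\label{intro estimate}
1-\Lambda(w)+J(w,0)=O(m)
\end{align}
in a suitable conformal parametrization. As in the work of M.~Karpukhin, M.~Nahon, I.~Polterovich, and D.~Stern \cite{KNPS} on Hersch's inequality, we exploit that the coordinate functions are almost in the kernel of a nonnegative quadratic form. Here, the form contains the Gauss curvature, on which we have no pointwise control. We use ground states to split the curvature into a part that is small in $H^{-1}$ and a part that is small in $L^1$.

In Section \ref{extension section}, we build extensions from \eqref{intro estimate} alone. We solve the parabolic equation of R.~Bartnik \cite{Bartnik2} along an area-preserving path of metrics, as in \cite{LinSormani}. The path is the conformal one of C.~Mantoulidis and R.~Schoen \cite{MS}. The new point is to follow the variant of the Hawking mass in which the quadratic mean of $H$ is replaced by its geometric mean. The growth of this quantity is controlled by $1-\Lambda$ and the $L^2$-speed of the path. This proves Theorem \ref{extension thm} and Theorem \ref{bartnik thm}.

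This construction adds an error of order $m$ to the mass. To remove the error, we use only a thin collar, which makes the metric smooth at little cost, and then make the boundary round by a harmonic conformal change of the interior. Changing the boundary metric increases the Brown-York mass, while the Dirichlet energy of the conformal factor decreases it. In Section \ref{energy section}, we show that this energy is asymptotically at least as large as in Euclidean space. In Section \ref{sharp section}, we check that it compensates for the increase.

\section{Intrinsic estimates for stable CMC spheres}\label{intrinsic section}
In this section, $\nabla$ and $\Delta$ refer to $\bar\gamma$, $x=(x^1,x^2,x^3)$ is the position vector of $S^2\subset\mathbb R^3$, and $\|f\|_q=\av{|f|^q}^{1/q}$. Given a normalized function $w$, let
$$
\rho=e^{2\,w}\qquad\text{and}\qquad P_w(f)=\av{|\nabla f|^2+(1-\Delta w)\,f^2}.
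$$
Since $\rho\,K=1-\Delta w$, the number $\Lambda(w)$ is the minimum of $P_w(f)/\av{\rho\,f^2}$.

Let $\Sigma$ be a stable constant mean curvature sphere with $|\Sigma|=4\,\pi$ along which $R\geq0$. Let $m=m_H(\Sigma)$, so that $H^2=4-8\,m$. By uniformization and Lemma \ref{sphere lemma} (i), the metric of $\Sigma$ is $\rho\,\bar\gamma$ where
\begin{align}\label{balanced}
\av{\rho}=1\qquad\text{and}\qquad\av{\rho\,x}=0.
\end{align}
The Gauss equation gives $|h|^2+\operatorname{Ric}(\nu,\nu)\geq\frac34\,H^2-K$. By \eqref{stability},
\begin{align}\label{Q}
Q(f)=P_w(f)-(3-6\,m)\,\av{\rho\,f^2}\geq0\qquad\text{whenever}\qquad\av{\rho\,f}=0.
\end{align}
We also write $Q$ for the associated bilinear form. With
\begin{align}\label{E}
E=3-\Delta w-(3-6\,m)\,\rho,
\end{align}
we have
\begin{align}\label{Q identities}
Q(f)=\av{|\nabla f|^2-2\,f^2+E\,f^2},\qquad Q(x^i,f)=\av{E\,x^i\,f},\qquad\sum_{i=1}^3Q(x^i)=\av{E}=6\,m.
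\end{align}
In particular, $m\geq0$. This is the proof of Theorem \ref{CY thm}.

For the rest of this section, we consider a sequence of pairs $(w,m)$ that satisfy \eqref{balanced} and \eqref{Q} with $m\to0$. We suppress the index of the sequence.

\begin{prop}\label{main estimate}
The functions $e^{|w|}$ are bounded in $L^q$ for every $q<\infty$, and
$$
\|w\|_4^2+1-\Lambda(w)+J(w,0)=O(m).
$$
If $m>0$ along the sequence, then a subsequence of $w/\sqrt m$ converges in $L^4$ to a function $\omega\in H^1(S^2)$ with $\av{\omega}=0$ and $\av{\omega\,x}=0$.
\end{prop}

We begin with a qualitative statement.

\begin{lem}\label{compactness}
For every $q<\infty$, the functions $e^{|w|}$ are bounded in $L^q$ and $w\to0$ in $L^q$.
\end{lem}
\begin{proof}
It suffices to prove this for a subsequence.

\emph{Step 1: A weak bound.} Let $\psi\in C^\infty(S^2)$ with $0<\psi\leq1$. By Lemma \ref{sphere lemma} (i), there is a conformal diffeomorphism $\Psi$ of $S^2$ with $\av{\rho\,\psi\,\Psi}=0$. Since $\av{|\nabla\Psi|^2}=2$, \eqref{Q} gives
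$$
0\leq\sum_{i=1}^3P_w(\psi\,\Psi^i)=P_w(\psi)+\av{\psi^2\,|\nabla\Psi|^2}\leq P_w(\psi)+2.
$$
Choosing $\psi^2=(2+\varphi)/3$ where $|\varphi|\leq1$, we obtain $\av{w\,\Delta\varphi}\leq9+\|\nabla\varphi\|_2^2$. Hence $\Delta w$ is bounded in the dual space of $W^{1,4}$, and $w-\av w$ is bounded in $W^{1,4/3}$. Passing to a subsequence, $w-\av w\to W$ in $L^2$ and almost everywhere. We may also assume that there is a probability measure $\sigma$ with $\av{\rho\,f}\to\sigma(f)$ for all continuous $f$. Then $\av{E\,f}\to E_\infty(f)$ for all smooth $f$, where
$$
E_\infty(f)=\av{3\,f-W\,\Delta f}-3\,\sigma(f).
$$

\emph{Step 2: $\sigma$ has no atoms and $E_\infty=0$.} Applying \eqref{Q} to $f-\av{\rho\,f}$ and passing to the limit, we find that
\begin{align}\label{limit form}
\av{|\nabla f|^2-2\,f^2}+E_\infty(f^2)\geq0\qquad\text{for all smooth $f$ with }\sigma(f)=0.
\end{align}
By \eqref{Q identities}, equality holds for $f=x^i$. Consequently, $E_\infty(x^i\,f)=0$ whenever $\sigma(f)=0$. We take $f=x^i\,\varphi-\sigma(x^i\,\varphi)$ and sum over $i$ to obtain
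$$
E_\infty(\varphi)=\sigma((\xi\cdot x)\,\varphi)\qquad\text{where}\qquad\xi^i=E_\infty(x^i).
$$
The choice $\varphi=\xi\cdot x$ gives $|\xi|^2=\sigma((\xi\cdot x)^2)$. Since $\sigma(x)=0$, either $\xi=0$ or $\sigma$ consists of two atoms of equal mass at $\pm\xi/|\xi|$. In both cases, $E_\infty(f^2)=0$ whenever $\sigma(f)=0$.

Given $p\in S^2$, let $\eta_j$ be smooth functions with values in $[0,1]$ such that $\eta_j(p)=1$, the supports shrink to $p$, and $\eta_j\to0$ in $H^1$. If $\sigma(\{p\})>0$, then $f=1-\eta_j/\sigma(\eta_j)$ tends to $1$ in $H^1$ and violates \eqref{limit form}. Thus $\sigma$ has no atoms. It follows that $\xi=0$ and $E_\infty=0$.

\emph{Step 3: A lower bound for $P_w$.} As $\sigma$ has no atoms, there is $r_0>0$ such that $\av{\rho\,1_{B_{2r_0}(p)}}\leq1/2$ for all $p\in S^2$ and all late terms of the sequence. Let $\chi_p$ be a standard cut-off function that vanishes on $B_{r_0}(p)$ and equals $1$ outside of $B_{2\,r_0}(p)$. By Step 1, $Q(\chi_p)\leq C$. Let $\eta$ be supported in $B_r(p)$ with $r<r_0$. Applying \eqref{Q} to $\eta-\av{\rho\,\eta}\,\av{\rho\,\chi_p}^{-1}\,\chi_p$ gives
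$$
P_w(\eta)\geq\big(3-6\,m-4\,C\,\av{\rho\,1_{B_r(p)}}\big)\,\av{\rho\,\eta^2}.
$$
We fix $r$ so small that the right-hand side is nonnegative for all $p$ and all late terms. Let $\zeta_1,\dots,\zeta_N$ be smooth functions, each supported in a ball of radius $r$, with $\sum_j\zeta_j^2=1$. Then
\begin{align}\label{lower bound}
P_w(f)=\sum_{j=1}^N\big(P_w(\zeta_j\,f)-\av{|\nabla\zeta_j|^2\,f^2}\big)\geq-C\,\av{f^2}.
\end{align}

\emph{Step 4: Conclusion.} Let $e^z$, where $\av z=0$, be the first eigenfunction of $-\Delta+(1-\Delta w)$ with respect to $\bar\gamma$. Let $\kappa_0$ be its eigenvalue. Then
\begin{align}\label{z equation}
-\Delta(w+z)=|\nabla z|^2+\kappa_0-1.
\end{align}
By \eqref{lower bound}, $\|\nabla z\|_2^2=1-\kappa_0$ is bounded. We may assume that $\kappa_0\to\kappa_\infty$, that $z\to Z$ weakly in $H^1$, and that $\av{|\nabla z|^2\,f}\to\tau(f)$ for a measure $\tau$. Using \eqref{z equation} and $E_\infty=0$, we get
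$$
\tau(f)=3\,\sigma(f)-(2+\kappa_\infty)\,\av f+\av{\nabla Z\cdot\nabla f}.
$$
Testing with $\eta_j$ shows that $\tau$ has no atoms. We apply Lemma \ref{sphere lemma} (ii) to $z$ and Lemma \ref{sphere lemma} (iii) to $w+z-\av w$. It follows that $e^{|w-\av w|}$ is bounded in every $L^q$. Since $\av\rho=1$, the mean value $\av w$ is bounded as well.

Hence a subsequence of $w$ converges in every $L^q$ to a function $w_\infty$, and $\rho\to e^{2\,w_\infty}$ in every $L^q$. The identity $E_\infty=0$ says that $u=2\,w_\infty$ is a weak solution of $\Delta u=6\,(1-e^u)$. It is smooth by elliptic regularity. By Theorem \ref{MF thm}, $w_\infty=0$.
\end{proof}

Let $F=e^v$, where $\av v=0$, be the first eigenfunction of $-\Delta+E$, and let $\kappa$ be its eigenvalue. We abbreviate
$$
\alpha=\|\nabla v\|_2\qquad\text{and}\qquad\beta=\|w\|_4.
$$
By Lemma \ref{compactness}, $\beta\to0$. The eigenvalue equation and \eqref{Q identities} give
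\begin{align}\label{v equation}
E=\Delta v+|\nabla v|^2+\kappa\qquad\text{and}\qquad\alpha^2=6\,m-\kappa.
\end{align}

\begin{lem}\label{ground state}
There holds $\alpha^2=O(m)+o(\beta^2)$.
\end{lem}
\begin{proof}
Consider the vectors $a=\av{F\,x}$, $c=\av{\rho\,F\,x}$, and $\xi=\av{E\,x}$. By \eqref{balanced}, \eqref{E}, and Lemma \ref{compactness},
\begin{align}\label{xi}
\xi=2\,\av{w\,x}=-\av{(\rho-1-2\,w)\,x}=O(\beta^2).
\end{align}
The functions $f^i=x^i\,F-c^i$ satisfy $\av{\rho\,f^i}=0$. Using $E\,F=\Delta F+\kappa\,F$, we compute
$$
\sum_{i=1}^3Q(x^i\,F)=\kappa\,\|F\|_2^2,\qquad Q(x^i\,F,1)=(\kappa-4)\,a^i,\qquad Q(1)=6\,m-2<0.
$$
Therefore,
\begin{align}\label{first test}
0\leq\sum_{i=1}^3Q(f^i)\leq\kappa\,\|F\|_2^2+2\,(4-\kappa)\,a\cdot c.
\end{align}
Moreover, $\sum_iQ(x^i,f^i)=\kappa\,\av F-c\cdot\xi$. The Cauchy-Schwarz inequality for $Q$ yields
\begin{align}\label{second test}
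(\kappa\,\av F-c\cdot\xi)^2\leq6\,m\,\sum_{i=1}^3Q(f^i).
\end{align}

We first show that $\kappa\to0$. Since $\kappa\leq6\,m$, we may suppose, for a contradiction, that $\kappa\leq-\varepsilon<0$ along a subsequence. Note that $3\,|a|^2\leq\|F\|_2^2$ and $|c-a|\leq\|\rho-1\|_2\,\|F\|_2=o(\|F\|_2)$. By \eqref{first test},
$$
|\kappa|\leq2\,(4+|\kappa|)\,\big(|a|^2\,\|F\|_2^{-2}+o(1)\big).
$$
It follows that $\kappa$ is bounded and that $|a|/\|F\|_2$ is bounded away from zero. Since $\av F\geq|a|$, the ratio $\av F/\|F\|_2$ is bounded away from zero too. On the other hand, \eqref{xi}, \eqref{first test}, and \eqref{second test} give $\kappa\,\av F=o(\|F\|_2)$. This is a contradiction.

By \eqref{v equation}, $\alpha\to0$. Lemma \ref{sphere lemma} (ii) and the Sobolev inequality show that $\|F-1\|_q=O(\alpha)$ and $\|F-1-v\|_q=O(\alpha^2)$ for every $q<\infty$. In particular, $c=\av{\rho\,(F-1)\,x}=O(\alpha)$. Multiplying \eqref{v equation} by $x$ and averaging, we obtain $\xi=-2\,\av{v\,x}+O(\alpha^2)$. Thus $a=O(\alpha^2+\beta^2)$ by \eqref{xi}. Now \eqref{first test} gives $-\kappa\leq o(\alpha^2+\beta^2)$. The assertion follows from \eqref{v equation}.
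\end{proof}

\begin{proof}[Proof of Proposition \ref{main estimate}]
We rewrite \eqref{E} as
\begin{align}\label{E expanded}
E=-(\Delta+6)\,w-3\,(\rho-1-2\,w)+6\,m\,\rho.
\end{align}
Together with \eqref{v equation}, this gives
$$
-(\Delta+6)\,w=\Delta v+G\qquad\text{where}\qquad\|G\|_1=O(m+\alpha^2+\beta^2).
$$
Let $\Pi$ be the projection onto the spherical harmonics of degree two and let $Y=\Pi w$. On the kernel of $\Pi$, the inverse of $\Delta+6$ is bounded from $H^{-1}$ to $H^1$ and from $L^1$ to $L^4$. Hence
\begin{align}\label{decomposition}
w=Y+w'+w''\qquad\text{where}\qquad\|w'\|_{H^1}=O(\alpha)\quad\text{and}\quad\|w''\|_4=O(m+\alpha^2+\beta^2).
\end{align}
By Lemma \ref{ground state},
\begin{align}\label{w-Y}
\|w-Y\|_4=O(\sqrt m)+o(\beta).
\end{align}

To estimate $Y$, we use the quadratic term in \eqref{E expanded}, as in the local uniqueness result in \cite{Sun}. The matrix with entries $\av{E\,x^i\,x^j}=Q(x^i,x^j)$ is positive semidefinite with trace $6\,m$. Thus $\Pi E=O(m)$. Since $\|\rho-1-2\,w-2\,w^2\|_1=O(\beta^3)$, \eqref{E expanded} gives $\Pi(w^2)=O(m+\beta^3)$. Using Lemma \ref{sphere lemma} (iv) and \eqref{w-Y}, we find
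$$
\|Y\|_4^2\leq C\,\|\Pi(Y^2)\|_2=O(m+\beta\,\sqrt m)+o(\beta^2).
$$
Adding the square of \eqref{w-Y} and absorbing, we conclude that $\beta^2=O(m)$. Consequently, $\alpha^2=O(m)$ and $\kappa=O(m)$.

The assertion about $\omega$ follows from \eqref{decomposition}, the compactness of the embedding $H^1\subset L^4$, and the estimates $\av w=O(\beta^2)$ and $\av{w\,x}=O(\beta^2)$. The estimate for $J$ follows from the elementary inequality
\begin{align}\label{J bound}
J(w_0,w_1)\leq4\,\|w_1-w_0\|_4^2\,\|e^{2\,w_0}+e^{2\,w_1}\|_2.
\end{align}

Finally, we estimate $\Lambda=\Lambda(w)$ by Temple's method. The operator $L=\rho^{-1}\,(-\Delta+(1-\Delta w))$ is self-adjoint with respect to the weight $\rho$. By \eqref{Q}, its second eigenvalue is at least $\mu=3-6\,m$. Hence
$$
(L-\mu)^2+(\mu-\Lambda)\,(L-\mu)=(L-\mu)\,(L-\Lambda)\geq0.
$$
We test this with $F$. Since $(L-\mu)\,F=-(2-\kappa)\,\rho^{-1}\,F$, we obtain
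$$
\Lambda\geq3-6\,m-(2-\kappa)\,\frac{\av{\rho^{-1}\,F^2}}{\av{F^2}}.
$$
Moreover,
$$
\av{(\rho^{-1}-1)\,F^2}=\av{(\rho^{-1}-1)\,(F^2-1)}+\av{\rho^{-1}-2+\rho}=O(\alpha\,\beta+\beta^2).
$$
It follows that $\Lambda\geq1-O(m)$.
\end{proof}

\section{Proof of Theorem \ref{extension thm} and Theorem \ref{bartnik thm}}\label{extension section}
Given a metric $\gamma$ on $S^2$, we write $\av f_\gamma$ for the mean value of $f$ with respect to $\gamma$. In this section, derivatives and norms are taken with respect to the metric under consideration.

\begin{lem}\label{hessian}
Suppose that $\Lambda(\gamma)\geq0$. The trace-free Hessian $\mathring\nabla^2\psi$ of every $\psi\in C^\infty(S^2)$ satisfies
$$
\av{|\mathring\nabla^2\psi|^2}_\gamma\leq\tfrac92\,\av{(\Delta\psi)^2}_\gamma.
$$
\end{lem}
\begin{proof}
Let $a=\av{|\mathring\nabla^2\psi|^2}_\gamma^{1/2}$ and $b=\av{(\Delta\psi)^2}_\gamma^{1/2}$. The operator norm of $\nabla^2\psi$ equals $|\Delta\psi|/2+|\mathring\nabla^2\psi|/\sqrt2$. By the Bochner formula and the assumption,
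$$
a^2=\frac{b^2}2-\av{K\,|\nabla\psi|^2}_\gamma\leq\frac{b^2}2+\av{|\nabla|\nabla\psi||^2}_\gamma\leq\frac{b^2}2+\Big(\frac b2+\frac a{\sqrt2}\Big)^2.
$$
This implies that $a\leq3\,b/\sqrt2$.
\end{proof}

The next lemma is a quantitative version of the construction in \cite[\S1]{MS}.

\begin{lem}\label{path}
Let $w_0,\,w_1$ be normalized with $\Lambda_0=\min\{\Lambda(w_0),\Lambda(w_1)\}>0$, and let $J=J(w_0,w_1)$. There is a smooth family of metrics $\gamma_s$, $s\in[0,1]$, all with the same area form, such that $\gamma_0=e^{2\,w_0}\,\bar\gamma$, $\gamma_1$ is isometric to $e^{2\,w_1}\,\bar\gamma$,
$$
\Lambda(\gamma_s)\geq\Lambda_0\,e^{-J},\qquad\text{and}\qquad\int_0^1\av{|\partial_s\gamma_s|^2}_{\gamma_s}\,\mathrm ds\leq18\,J.
$$
If $w_0,\,w_1\to0$ smoothly, then the family converges smoothly to the constant family $\bar\gamma$.
\end{lem}
\begin{proof}
Let $\rho_j=e^{2\,w_j}$ for $j=0,\,1$, and let
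$$
Z(s)=\av{\rho_0^{1-s}\,\rho_1^s}\qquad\text{and}\qquad\rho_s=e^{2\,w_s}=Z(s)^{-1}\,\rho_0^{1-s}\,\rho_1^s.
$$
We have
\begin{align}\label{variance}
(\log Z)''=\av{\rho_s\,(\partial_s\log\rho_s)^2}\qquad\text{and}\qquad\int_0^1(\log Z)''\,\mathrm ds=J.
\end{align}
The function $\log Z$ is convex and vanishes at $s=0$ and $s=1$, so $\log Z\geq-J$. By the inequality of arithmetic and geometric means,
$$
P_{w_s}(f)=(1-s)\,P_{w_0}(f)+s\,P_{w_1}(f)\geq\Lambda_0\,Z(s)\,\av{\rho_s\,f^2}.
$$
Thus $\Lambda(w_s)\geq\Lambda_0\,e^{-J}$.

Let $\psi_s$ be the solution with mean zero of $\Delta\psi_s=-\partial_s\log\rho_s$ with respect to $\rho_s\,\bar\gamma$. Let $\Phi_s$ be the flow of the time-dependent vector field $\nabla\psi_s$ with $\Phi_0=\operatorname{id}$. The metrics $\gamma_s=\Phi_s^*(\rho_s\,\bar\gamma)$ satisfy $\partial_s\gamma_s=2\,\Phi_s^*(\mathring\nabla^2\psi_s)$. Hence their area forms agree. The integral estimate follows from Lemma \ref{hessian} and \eqref{variance}. The last assertion follows from elliptic estimates for $\psi_s$.
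\end{proof}

We call a smooth family of metrics $\gamma(t)$, $t\geq1$, on $S^2$ admissible if
\begin{itemize}
\item[$\circ$] the area form does not depend on $t$ and the area is $4\,\pi$,
\item[$\circ$] $\Lambda(\gamma(t))>0$ for all $t$,
\item[$\circ$] $\gamma(t)$ is round and independent of $t$ for $t\geq2$.
\end{itemize}
Given a positive function $u$, consider the metric
\begin{align}\label{collar}
u^2\,\mathrm dt^2+t^2\,\gamma(t).
\end{align}
The level sets of $t$ have mean curvature $2/(t\,u)$. By the Gauss equation and the variation formula for the mean curvature, the scalar curvature of \eqref{collar} satisfies
\begin{align}\label{scalar}
\frac{t^2}2\,R=K-\frac{\Delta u}u-\partial_t(t\,u^{-2})-\frac{t^2}8\,|\partial_t\gamma|^2\,u^{-2}.
\end{align}
Hence $R=0$ if and only if
\begin{align}\label{parabolic}
2\,t\,\partial_tu=u^2\,(\Delta u-K\,u)+\Big(1+\frac{t^2}8\,|\partial_t\gamma|^2\Big)\,u.
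\end{align}
We define
$$
\underline m(t)=\frac t2\,\big(1-\av{u^{-2}}_\gamma\big)\qquad\text{and}\qquad\overline m(t)=\frac t2\,\big(1-e^{-2\,\av{\log u}_\gamma}\big).
$$
The first quantity is the Hawking mass of a level set. By Jensen's inequality, $\underline m\leq\overline m$, with equality if $u$ is constant on that level set.

\begin{lem}\label{flow}
Let $\gamma(t)$ be admissible and $t_0\geq1$. For all smooth positive data at $t=t_0$, \eqref{parabolic} has a positive solution for $t\geq t_0$. The metric \eqref{collar} is asymptotically flat with mass $\lim_{t\to\infty}\overline m(t)$. If $\underline m(t_0)\geq0$, then
\begin{align}\label{mass derivatives}
\underline m'\geq\tfrac12\,\av{|\nabla\log u|^2}_\gamma\qquad\text{and}\qquad\overline m'\leq\tfrac12\,(1-\Lambda(\gamma))+\tfrac14\,\av{|\partial_t\gamma|^2}_\gamma.
\end{align}
\end{lem}
\begin{proof}
Small positive constants are strict subsolutions of \eqref{parabolic}. Let $F_t>0$ be the first eigenfunction of $-\Delta+K$ with unit $L^2$-norm. Since $\Lambda(\gamma(t))>0$, the function $B\,e^{B\,t}\,F_t$ is a strict supersolution for all large $B$. On bounded intervals, a solution is therefore bounded above and away from zero. Long-time existence follows from the Krylov-Safonov and Schauder estimates. The assertion about the asymptotics follows from Lemma \ref{shi tam}.

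The first inequality in \eqref{mass derivatives} follows by averaging \eqref{scalar}. In particular, $\overline m\geq\underline m\geq0$, so that $k=e^{-2\,\av{\log u}_\gamma}\leq1$. Dividing \eqref{parabolic} by $u$ and averaging, we obtain
$$
-t\,\frac{k'}k=1-\av{|\nabla u|^2+K\,u^2}_\gamma+\frac{t^2}8\,\av{|\partial_t\gamma|^2}_\gamma.
$$
By Jensen's inequality, $\av{|\nabla u|^2+K\,u^2}_\gamma\geq\Lambda(\gamma)\,\av{u^2}_\gamma\geq\Lambda(\gamma)/k$. Hence
$$
2\,\overline m'=1-k-t\,k'\leq1-\Lambda(\gamma)+\frac{t^2}8\,k\,\av{|\partial_t\gamma|^2}_\gamma.
$$
Since $k\leq1$ and $\partial_t\gamma=0$ for $t\geq2$, the second inequality follows.
\end{proof}

Let $[t_1,t_1+\theta]\subset[1,2]$. We say that $\gamma(t)$ joins $w_0$ to $w_1$ on this interval if, up to a fixed diffeomorphism, $\gamma(t)=\gamma_{s(t)}$. Here, $\gamma_s$ is the family from Lemma \ref{path}, and $s(t)$ increases from $0$ to $1$, is constant near the endpoints, and satisfies $0\leq s'\leq2/\theta$. In this case, \eqref{mass derivatives} and Lemma \ref{path} give
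\begin{align}\label{increment}
\overline m(t_1+\theta)-\overline m(t_1)\leq\frac\theta2\,(1-\Lambda_0+J)+\frac9\theta\,J\leq\frac\theta2\,(1-\Lambda_0)+\frac{10}\theta\,J.
\end{align}

\begin{proof}[Proof of Theorem \ref{extension thm}]
By scaling, we may assume that $\lambda=1$. Let $\gamma(t)$ join $w$ to $0$ on $[1,2]$ and be constant afterwards. We solve \eqref{parabolic} with $u=2/H$ at $t=1$. Then $\underline m(1)=\overline m(1)=m_H(\Sigma)\geq0$. The level sets of $t$ are mean convex, so the boundary is outer-minimizing. The bound for the mass follows from \eqref{increment} and the fact that $\overline m'\leq0$ for $t\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bartnik thm}]
We may assume that $\lambda(\Sigma)=1$. Since Proposition \ref{main estimate} applies to every sequence with $m\to0$, there are $\delta>0$ and $C>1$ with $C\,\delta<1$ such that
\begin{align}\label{uniform}
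1-\Lambda(w)+J(w,0)\leq C\,m_H(\Sigma)\qquad\text{whenever}\qquad m_H(\Sigma)\leq\delta.
\end{align}
In particular, $\Lambda(w)>0$. By Theorem \ref{CY thm}, $H\leq2$. The upper bound for $m_B(\Sigma)$ follows from Theorem \ref{extension thm} and the lower bound from Lemma \ref{mass bounds} (ii).
\end{proof}

\section{Dirichlet energy in manifolds of small mass}\label{energy section}
In this section, $(M_k,g_k)$ is a sequence of asymptotically flat manifolds with corners that have nonnegative scalar curvature, minimal or empty boundary, and $m(M_k,g_k)\to0$. We assume that there is $r_0>0$ such that the complement of a compact subset of $M_k$ is identified with $\{x\in\mathbb R^3:|x|>r_0\}$. We also assume that, on this set,
\begin{itemize}
\item[$\circ$] $g_k$ converges to the Euclidean metric, uniformly and locally smoothly,
\item[$\circ$] the spheres $S_r=\{|x|=r\}$ have positive mean curvature with respect to $g_k$.
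\end{itemize}
Fix $r>r_0$ and let $D_k\subset M_k$ be the compact region inside of $S_r$. Nothing more is assumed about the geometry of $D_k$.

\begin{lem}\label{energy}
Let $p$ be a harmonic polynomial on $\mathbb R^3$. Let $f_k$ be uniformly bounded Lipschitz functions on $D_k$ such that $f_k\to p$ uniformly on $S_r$. Then
$$
\liminf_{k\to\infty}\int_{D_k}|\mathrm df_k|^2\,\mathrm dv\geq\int_{\{|x|<r\}}|\mathrm dp|^2\,\mathrm dx.
$$
\end{lem}
\begin{proof}
We use harmonic coordinates where they are almost orthonormal. This idea is taken from the work of C.~Dong and A.~Song \cite{DS}.

Denote the right-hand side by $I$. We pass to a subsequence along which the limit inferior is attained. By Lemma \ref{smoothing}, after increasing $r_0$ slightly, we may assume that $g_k$ is smooth. By the maximum principle, the exterior region $M_k'$ contains $\{|x|>r_0\}$. Let $U_k:M_k'\to\mathbb R^3$ be the map from Lemma \ref{BKKS}.

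Let $a\in\mathbb R^3$ with $|a|=1$. The function $|\nabla(a\cdot U_k)|^{1/2}$ tends to $1$ at infinity, and its Dirichlet energy is at most $4\,\pi\,m(M_k,g_k)$. By the Sobolev inequality on $\{|x|>r_0\}$, its difference from $1$ tends to zero in $L^6$ on this set. By interior estimates, after adding constants and passing to a subsequence, $U_k$ converges locally smoothly on $\{|x|>r_0\}$ to a map with orthogonal differential. Such a map is a rigid motion. Composing with its inverse, we may assume that $U_k\to x$. We orient $M_k$ by the coordinates $x$.

Let $D_k'$ be the part of $M_k'$ inside of $S_r$. By the maximum principle and the Neumann condition, $U_k$ is uniformly bounded on $D_k'$. Moreover,
\begin{align}\label{U energy}
\int_{D_k'}|\mathrm dU_k|^2\,\mathrm dv=\int_{S_r}U_k\cdot\partial_\nu U_k\dm=O(1).
\end{align}
Let $G$ be the matrix with entries $g_k(\nabla U_k^i,\nabla U_k^j)$ and let $\varepsilon>0$ be small. Choose a smooth function $\eta:\mathbb R\to[0,1]$ that equals $1$ near $0$ and vanishes outside of $(-\varepsilon,\varepsilon)$. We define
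$$
\chi_k=\eta(|G-\operatorname{Id}|)\quad\text{where }\det\mathrm dU_k>0\qquad\text{and}\qquad\chi_k=0\quad\text{elsewhere}.
$$
This function is smooth. It vanishes near $\partial M_k'$, where $\mathrm dU_k$ is singular, and it equals $1$ near $S_r$ for large $k$. By \eqref{U energy}, the volume of its support in $D_k'$ is bounded. On this support, $|\nabla U_k^i|$ is close to $1$ and $|\mathrm d\chi_k|\leq C(\varepsilon)\,|\nabla^2U_k|$. Lemma \ref{BKKS} and the Cauchy-Schwarz inequality give
\begin{align}\label{chi}
\int_{D_k'}|\mathrm d\chi_k|\,\mathrm dv\to0.
\end{align}

The two-form $\omega_1=*\,\mathrm dp$ on $\mathbb R^3$ is closed. Let $\omega_2$ be a two-form on $\mathbb R^3$ with $\mathrm d\omega_2=|\mathrm dp|^2\,\mathrm dx$. By Stokes' theorem and \eqref{chi},
\begin{align*}
\int_{D_k'}\chi_k\,\mathrm df_k\wedge U_k^*\omega_1&=\int_{S_r}f_k\,U_k^*\omega_1+o(1)=I+o(1),\\
\int_{D_k'}\chi_k\,(|\mathrm dp|^2\circ U_k)\,\det\mathrm dU_k\,\mathrm dv&=\int_{S_r}U_k^*\omega_2+o(1)=I+o(1).
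\end{align*}
On the support of $\chi_k$, we have $|U_k^*\omega_1|^2\leq(1+C\,\varepsilon)\,(|\mathrm dp|^2\circ U_k)\,\det\mathrm dU_k$. By the Cauchy-Schwarz inequality,
$$
I^2\leq(1+C\,\varepsilon)\,I\,\liminf_{k\to\infty}\int_{D_k}|\mathrm df_k|^2\,\mathrm dv.
$$
The assertion follows by letting $\varepsilon\to0$.
\end{proof}

\section{Proof of Theorem \ref{sharp thm}}\label{sharp section}
By scaling, we may assume that $\lambda(\Sigma)=1$. If $m_H(\Sigma)=0$, then $H=2$ and $\Sigma$ is round by \eqref{uniform}. In this case, we take $\phi=1$ and attach the complement of the Euclidean unit ball.

It therefore suffices to consider a sequence of stable domains $(\Omega,g)$ with $m=m_H(\Sigma)>0$ and $m\to0$, and to verify the conclusion for the late terms of a subsequence. We suppress the index again. Let $w$ and $\omega$ be as in Proposition \ref{main estimate}, and fix $\theta\in(0,1/10)$. Below, $C$ denotes constants that depend neither on $\theta$ nor on the index. The terms $O(\,\cdot\,)$ and $o(\,\cdot\,)$ may depend on $\theta$.

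\subsection*{A smooth approximation of the metric}
Let $b$ be a partial sum of the expansion of $\omega$ in spherical harmonics with $\|b-\omega\|_4<\theta$. This is possible because the expansion converges in $H^1$. Then $b=\sum_{\ell\geq2}b_\ell$ is a finite sum of spherical harmonics $b_\ell$ of degree $\ell\geq2$, and $\|\nabla b\|_2\leq\|\nabla\omega\|_2$. Let $\hat w$ be the normalized function that differs from $\sqrt m\,b$ by a constant. Taylor expansion gives
\begin{align}\label{hat w}
\hat w=\sqrt m\,b-m\,\|b\|_2^2+o(m)\qquad\text{and}\qquad\av{e^{2\,\hat w}\,\hat w}=m\,\|b\|_2^2+o(m).
\end{align}

Let $e^z$, where $\av z=0$, be the eigenfunction that corresponds to $\Lambda(\hat w)$. With respect to $\bar\gamma$,
$$
1-\Delta\hat w-\Delta z-|\nabla z|^2=\Lambda(\hat w)\,e^{2\,\hat w}.
$$
Hence $1-\Lambda(\hat w)=\|\nabla z\|_2^2$. The eigenvalue is simple, so $z$ depends smoothly on $\sqrt m$. Linearizing, we find that
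$$
z=-\sqrt m\,\sum_{\ell\geq2}\Big(1-\frac2{\ell\,(\ell+1)}\Big)\,b_\ell+O(m)
$$
in $C^1$. Together with Proposition \ref{main estimate} and \eqref{J bound}, this shows that, for late terms,
\begin{align}\label{costs}
1-\Lambda(w)\leq C\,m,\qquad1-\Lambda(\hat w)\leq C\,m,\qquad J(w,\hat w)\leq C\,\theta^2\,m,\qquad J(\hat w,0)\leq C\,m.
\end{align}

\subsection*{A first extension}
Let $\gamma(t)$ be the admissible family that joins $w$ to $\hat w$ on $[1,1+\theta]$, is constant on $[1+\theta,3/2]$, and joins $\hat w$ to $0$ on $[3/2,2]$. Applying a diffeomorphism that does not depend on $t$, we arrange that $\gamma(t)=e^{2\,\hat w}\,\bar\gamma$ on the middle interval. Then $\gamma(t)\to\bar\gamma$ smoothly for $t\geq1+\theta$.

We solve \eqref{parabolic} with $u=2/H$ at $t=1$. By \eqref{mass derivatives}, \eqref{increment}, and \eqref{costs},
$$
m\leq\underline m(t)\leq\overline m(t)\leq(1+C\,\theta)\,m\qquad\text{for}\qquad t\in[1+\theta,1+2\,\theta].
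$$
By the first inequality in \eqref{mass derivatives}, there is a time $t_*$ in this interval at which $\av{|\nabla\log u|^2}_\gamma\leq C\,m$. Moreover, $\av{\log u}_\gamma=O(m)$. The Sobolev inequality gives $\av{(\log u)^4}_\gamma=O(m^2)$ at $t=t_*$.

At this point, we have no uniform positive lower bound for $u$. To obtain one, fix a smooth function $\zeta:\mathbb R\to[-2,\infty)$ with $s\leq\zeta(s)\leq s+s^4$. At $t=t_*$, we replace $u$ by $\exp(\zeta(\log u))$ and solve \eqref{parabolic} for $t\geq t_*$ with these new data. Across $t=t_*$, the mean curvature does not increase, $\underline m$ does not decrease, and $\overline m$ increases by $O(m^2)$.

Attaching the resulting metric \eqref{collar} to $\Omega$, we obtain an asymptotically flat manifold $(M,g)$ with corners at $t=1$ and $t=t_*$ and with nonnegative scalar curvature. Let $r=1+4\,\theta$. Using \eqref{mass derivatives}, \eqref{increment}, and \eqref{costs} again, we have
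\begin{align}\label{collar mass}
0\leq\overline m(r)\leq(1+C\,\theta)\,m\qquad\text{and}\qquad0\leq\underline m(t)\leq\overline m(t)=O(m)\quad\text{for all }t\geq t_*.
\end{align}
In particular, $m(M,g)\to0$.

For $t\geq t_*$ and late terms, $1/2\leq K\leq2$ and $|\partial_t\gamma|\leq1$. The constant $e^{-2}$ is then a subsolution of \eqref{parabolic}, so $u\geq e^{-2}$. Applying the maximum principle to \eqref{scalar}, we get $t\,u^{-2}\geq(t-t_*)/2$ on $[t_*,3/2]$. Since large constants are supersolutions, $u=O(1)$ for $t\geq1+5\,\theta/2$.

The Krylov-Safonov and Schauder estimates now bound all derivatives of $u$ on compact subsets of $\{t\geq1+3\,\theta\}$. By \eqref{mass derivatives} and \eqref{collar mass}, $\nabla\log u\to0$ in $L^2$ and $\av{\log u}_\gamma\to0$. Thus $u\to1$ locally smoothly on this set. Comparison with the solutions $(1-2\,\mu/t)^{-1/2}$, $|\mu|$ small, on $\{t\geq2\}$ shows that the convergence is also uniform. Identifying $t$ with $|x|$, we see that the manifolds $(M,g)$ satisfy the assumptions of Section \ref{energy section} with $r_0=1+3\,\theta$.

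\subsection*{The conformal change}
Let $D\subset M$ be the compact region inside of $S_r=\{t=r\}$. Let $\phi$ be the harmonic function on $D$ with
$$
\phi=e^{-\hat w/2}\quad\text{on }S_r\qquad\text{and}\qquad\partial_\nu\phi=0\quad\text{on }S.
$$
It is smooth on either side of each corner, and its normal derivative is continuous across the corners. By the maximum principle, $\phi=1+O(\sqrt m)$.

We apply Lemma \ref{energy} to the functions $2\,(1-\phi)/\sqrt m$ and the harmonic polynomial with boundary values $b$ on $S_r$. The Dirichlet energy of this polynomial on $\{|x|<r\}$ is $4\,\pi\,r\,\sum_{\ell\geq2}\ell\,\|b_\ell\|_2^2$. Therefore,
\begin{align}\label{gain}
\int_D|\mathrm d\phi|^2\,\mathrm dv\geq2\,\pi\,r\,m\,\|b\|_2^2-o(m).
\end{align}

The metric $\tilde g=\phi^4\,g$ on $D$ has nonnegative scalar curvature. Mean curvatures transform according to $\tilde H=\phi^{-2}\,(H+4\,\partial_\nu\log\phi)$. Hence $S$ remains minimal and the corner conditions are preserved. The metric induced on $S_r$ is $r^2\,\bar\gamma$. By boundary estimates, $\phi\to1$ in $C^1$ near $S_r$, so that $\tilde H>0$ on $S_r$ for late terms.

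Let $(\tilde M,\tilde g)$ be obtained by attaching the extension from Lemma \ref{shi tam} to $(D,\tilde g)$. Then
$$
m(\tilde M,\tilde g)\leq r-\frac1{8\,\pi}\int_{S_r}\tilde H\,\mathrm d\tilde\mu=r-r\,\av{u^{-1}\,e^{-\hat w}}_{\gamma(r)}-\frac1{2\,\pi}\int_D|\mathrm d\phi|^2\,\mathrm dv.
$$
By Jensen's inequality and \eqref{hat w},
$$
r\,\av{u^{-1}\,e^{-\hat w}}_{\gamma(r)}\geq r\,\sqrt{1-2\,\overline m(r)/r}\ e^{-\av{e^{2\hat w}\,\hat w}}=r-\overline m(r)-r\,m\,\|b\|_2^2+o(m).
$$
By \eqref{gain}, the terms that involve $b$ cancel. Using \eqref{collar mass}, we conclude that
$$
m(\tilde M,\tilde g)\leq(1+C\,\theta)\,m+o(m).
$$

Finally, $(\tilde M\setminus D,\tilde g)$ and $(D\setminus\Omega,g)$ are foliated by mean convex spheres. As noted in Appendix \ref{af appendix}, this implies that
$$
A(\tilde M,\tilde g)=A(D,\tilde g)\geq(\min\phi)^4\,A(D,g)=(1-o(1))\,A(\Omega,g).
$$
Choosing $\theta$ with $C\,\theta<\varepsilon$ completes the proof of Theorem \ref{sharp thm}. \qed

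\section{Proof of Theorem \ref{penrose thm} and the corollaries}
\begin{proof}[Proof of Theorem \ref{penrose thm}]
Let $\varepsilon'\in(0,1)$ and let $\delta'>0$ be the corresponding constant from Theorem \ref{sharp thm}. If $m_H(\Sigma)\leq\delta'\,\lambda(\Sigma)$, then Theorem \ref{sharp thm} and Lemma \ref{mass bounds} (i) give
\begin{align}\label{case 1}
m_H(\Sigma)\geq\frac{\sqrt{1-\varepsilon'}}{1+\varepsilon'}\,\sqrt{\frac{|S|}{16\,\pi}}.
\end{align}
Otherwise,
\begin{align}\label{case 2}
m_H(\Sigma)>2\,\delta'\,\sqrt{\frac{|\Sigma|}{16\,\pi}}.
\end{align}
Since $S$ is outer-minimizing, $|\Sigma|\geq|S|$. The choice $\varepsilon'=1/2$ proves the first assertion.

For the second assertion, choose $\varepsilon'$ such that the factor in \eqref{case 1} is at least $1-\varepsilon$, and let $\delta=(2\,\delta')^2$. If $|S|\leq\delta\,|\Sigma|$, then the right-hand side of \eqref{case 2} is at least $\sqrt{|S|/(16\,\pi)}$.
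\end{proof}

\begin{proof}[Proof of Corollary \ref{exhaustion coro}]
Since $m_H(\Sigma_k)/\lambda(\Sigma_k)\to0$, Theorem \ref{sharp thm} applies to $\Omega_k$ with $\varepsilon=\varepsilon_k\to0$. The conformal factors are harmonic with Neumann data on $\partial M$ and converge to $1$ uniformly. Hence they converge smoothly on compact sets. The first assertion follows by smoothing the corners with Lemma \ref{smoothing}. The second assertion follows from Theorem \ref{penrose thm}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{monotone coro}]
Let $\delta\in(0,1/2)$ be as in \eqref{uniform}. If $m_H(\Sigma)>\delta\,\lambda(\Sigma)$, then
$$
m_H(S)\leq\frac{\lambda(S)}2\leq\frac{\lambda(\Sigma)}2\leq\frac{m_H(\Sigma)}{2\,\delta}.
$$
Otherwise, $H>0$, and we attach the extension from Theorem \ref{extension thm} along $\Sigma$. By \eqref{uniform}, its mass is at most $C\,m_H(\Sigma)$. It is foliated by mean convex spheres, so $S$ remains outer-minimizing. The assertion follows from Lemma \ref{mass bounds} (ii).
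\end{proof}

\appendix
\section{Asymptotically flat manifolds}\label{af appendix}
A connected, orientable, complete Riemannian three-manifold $(M,g)$ with compact boundary is called asymptotically flat if $R$ is integrable and if the complement of a compact set is diffeomorphic to the complement of a ball in $\mathbb R^3$ with
$$
\partial^\alpha(g_{ij}-\delta_{ij})=O(|x|^{-\tau-|\alpha|})\qquad\text{for }|\alpha|\leq2\text{ and some }\tau>1/2.
$$
We denote its ADM mass by $m(M,g)$. Mean curvatures are computed with respect to the normal that points towards infinity, with the sign that makes them positive on Euclidean spheres.

An asymptotically flat manifold with corners is obtained by gluing finitely many smooth pieces along isometric boundary spheres that separate $\partial M$ from infinity. We say that it has nonnegative scalar curvature if each piece does and if, along each corner, the mean curvature computed from the inside is at least the one computed from the outside.

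A surface encloses $\partial M$ if it bounds a compact region together with $\partial M$. The surface may touch or coincide with $\partial M$. We write $A(M,g)$ for the infimum of the areas of such surfaces. The same terminology applies to the inner boundary $S$ of a compact domain. Attaching a region that is foliated by mean convex spheres to the outer boundary of such a domain does not change $A$. Indeed, the unit normal of the foliation has nonnegative divergence, so intersecting a region with the original domain does not increase the area of its boundary.

\begin{lem}[{\cite[\S3 and \S4]{Miao1}; see also \cite{McCormickMiao}}]\label{smoothing}
Let $(M,g)$ be an asymptotically flat manifold with corners and nonnegative scalar curvature. There are smooth asymptotically flat metrics $g_j$ with nonnegative scalar curvature such that $g_j\to g$ uniformly and $m(M,g_j)\to m(M,g)$. Outside of neighborhoods that shrink to the corners, $g_j=\psi_j^4\,g$, where $\psi_j$ is harmonic, $\partial_\nu\psi_j=0$ on $\partial M$, and $\psi_j\to1$ uniformly.
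\end{lem}
When $\partial M\neq\emptyset$, the equation for the conformal factor in \cite[\S4]{Miao1} is solved with the Neumann condition. Note that $|x|\,|\mathrm d\psi_j|\to0$ uniformly near infinity by interior estimates.

\begin{lem}[\cite{Bray,HI}]\label{mass bounds}
Let $(M,g)$ be an asymptotically flat manifold with corners and nonnegative scalar curvature.
\begin{enumerate}[(i)]
\item If $\partial M$ is minimal, then $m(M,g)\geq\sqrt{A(M,g)/(16\,\pi)}$.
\item If $M$ is diffeomorphic to the complement of an open ball in $\mathbb R^3$ and $\partial M$ is outer-minimizing, then $m(M,g)\geq m_H(\partial M)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $g_j$ be as in Lemma \ref{smoothing}, and let $S_j$ be the outermost surface of least $g_j$-area that encloses $\partial M$. By uniform convergence, $|S_j|\to A(M,g)$. In case (i), $S_j$ is minimal, and we apply the Penrose inequality \cite{Bray}. In case (ii), $S_j$ is connected and of class $C^{1,1}$, and $m(M,g_j)\geq m_H(S_j)$ by \cite{HI}. By \cite[(1.15)]{HI} and the Neumann condition for $\psi_j$, the integral of $H^2$ over $S_j$ is at most the integral of $H^2$ over $\partial M$ with respect to $g$. In both cases, we let $j\to\infty$.
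\end{proof}

\begin{lem}[\cite{Bartnik2,ShiTam}]\label{shi tam}
Let $r>0$ and let $H\in C^\infty(S^2)$ be positive. There is a scalar flat, asymptotically flat metric $u^2\,\mathrm dt^2+t^2\,\bar\gamma$ on $S^2\times[r,\infty)$ whose boundary has mean curvature $H$. Its mass $m$ satisfies
$$
u=1+m\,t^{-1}+O(t^{-2})\qquad\text{and}\qquad m\leq r-\frac1{8\,\pi}\int_{\{t=r\}}H\dm.
$$
\end{lem}

Let $(M,g)$ be smooth and asymptotically flat with minimal or empty boundary. Its exterior region $M'$ is obtained by removing all closed minimal surfaces and the compact regions that they bound, and completing the unbounded component of what remains; see \cite[Lemma 4.1]{HI}. The boundary of $M'$ consists of finitely many minimal spheres. The following estimate is due to H.~Bray, D.~Kazaras, M.~Khuri, and D.~Stern.

\begin{lem}[\cite{BKKS}]\label{BKKS}
Suppose that $R\geq0$. There is a harmonic map $U:M'\to\mathbb R^3$ with $\partial_\nu U=0$ on $\partial M'$ that is asymptotic to the asymptotically flat chart. For every $a\in\mathbb R^3$ with $|a|=1$, we have $|\nabla(a\cdot U)|\to1$ at infinity and
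$$
\int_{M'}\frac{|\nabla^2(a\cdot U)|^2}{|\nabla(a\cdot U)|}\,\mathrm dv\leq16\,\pi\,m(M,g).
$$
\end{lem}

\section{Analysis on the unit sphere}\label{sphere appendix}
\begin{lem}\label{sphere lemma}
The following statements hold on $(S^2,\bar\gamma)$.
\begin{enumerate}[(i)]
\item For every positive $f\in C^\infty(S^2)$, there is a conformal diffeomorphism $\Psi$ of $S^2$ with $\av{f\,\Psi}=0$.
\item If $z_k$ is bounded in $H^1$, then $e^{|z_k|}$ is bounded in $L^q$ for every $q<\infty$.
\item Let $f_k\geq0$ be smooth functions that converge weakly to a measure without atoms. If $-\Delta z_k=f_k-\av{f_k}$ and $\av{z_k}=0$, then $e^{|z_k|}$ is bounded in $L^q$ for every $q<\infty$.
\item There is $C>0$ such that $\|Y\|_4^2\leq C\,\|\Pi(Y^2)\|_2$ for every spherical harmonic $Y$ of degree two.
\end{enumerate}
\end{lem}
\begin{proof}
Statement (i) is due to J.~Hersch \cite{Hersch}, and (ii) follows from the Moser-Trudinger inequality.

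Statement (iii) is the estimate of H.~Brezis and F.~Merle \cite[Theorem 1]{BM}. Given $q$, it is applied on finitely many balls on which the integral of $f_k$ is sufficiently small. The remaining part of $z_k$ is locally bounded on each ball because $z_k$ is bounded in $L^1$.

For (iv), write $Y=x\cdot Ax$ with $A$ symmetric and trace-free. If $B$ is symmetric and trace-free, then
$$
\av{Y^2\,x\cdot Bx}=\tfrac8{105}\,\operatorname{tr}(A^2\,B).
$$
If $\Pi(Y^2)=0$, then $A^2$ is a multiple of the identity. The three eigenvalues of $A$ then have the same absolute value and sum to zero, so $A=0$. The inequality follows by homogeneity and compactness.
\end{proof}

\end{document}
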